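\documentclass[12pt,leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gX}{\mathfrak X}
\newcommand{\m}{\mathfrak m}

\title[A short proof of the local-global principle]
{A short proof of the local-global principle for torsors over semiglobal fields}
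\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gille and Parimala proved that, for a reductive group over a semiglobal field
and under a condition on the residue characteristic, patching and divisorial
valuations define the same Tate-Shafarevich set. We give an elementary proof of
their theorem, under the same hypotheses. The theory of loop torsors is replaced
by one matrix computation based on the Cartan decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Local-global principles for torsors over semiglobal fields go back to the
patching method of Harbater, Hartmann and Krashen \cite{HHK1,HHK2}. This note
concerns the comparison of two such principles.

Throughout, $K$ is a complete discretely valued field, $B$ is its valuation
ring, and $p\geq 1$ is the characteristic exponent of the residue field. We
write $F$ for the function field of a smooth projective geometrically integral
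$K$-curve, and $F_s$ for a separable closure. A \emph{model} is a normal
connected projective $B$-curve $\gX$ with function field $F$. For a point $P$,
closed or not, of its closed fiber $Y$, let $F_P$ be the fraction field of the
completed local ring $\widehat R_P$ of $\gX$ at $P$. For a reductive (hence
connected) $F$-group $G$, put
\[
\Sha_{\gX}(F,G)=\ker\Bigl(H^1(F,G)\to\prod_{P\in Y}H^1(F_P,G)\Bigr),
\]
and let $\Sha_{patch}(F,G)$ be the union of these sets over all models, or
equivalently over the regular ones. Put also
\[
\Sha_{div}(F,G)=\ker\Bigl(H^1(F,G)\to\prod_{v}H^1(F_v,G)\Bigr),
\]
where $v$ runs over the valuations defined by codimension one points of regular
models. Gille and Parimala \cite{GP} showed that
$\Sha_{patch}(F,G)=\Sha_{div}(F,G)$ under a condition on $p$, and deduced that
$\Sha_{div}(F,G)$ is then trivial if $G$ is retract rational. Earlier cases
include groups defined over $B$ \cite{CTPS} and norm one tori \cite{M}. Our
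purpose is to give a short proof of the full result
(Theorem~\ref{thm_main}).

The proof in \cite{GP} reduces the structure group to a finite subgroup by a
theorem of Chernousov, Gille and Reichstein \cite{CGR}, and then chooses a model
on which the ramification has normal crossings. We keep this outline. The
difficult step is to produce a point of the torsor over $F_P$ when $P$ is
closed. For this, \cite{GP} invokes Gille's injectivity theorem for loop torsors
\cite[Thm.~6.9]{G}. That theorem concludes a long paper, which first extends to
all characteristics the theory of loop torsors over Laurent polynomial rings of
Gille and Pianzola \cite{GPi}, itself based on Bruhat-Tits theory.

Our contribution is a direct proof of this step
(Proposition~\ref{prop_local}). Suppose that two tame cocycles with integral
values become cohomologous over a completion. By the Cartan decomposition for a
valuation of rank two, we may assume that they differ by a diagonal matrix
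$\tau$ whose entries are monomials in the local parameters. Their reductions are
then block triangular in opposite directions, and their diagonal blocks differ
by the coboundary of $\tau$. This relation lifts by Hensel's lemma, and $\tau$
is defined before completing.

The argument uses neither loop torsors nor buildings, and it is the same in
equal and in mixed characteristic. We also prove the reduction to a finite
subgroup and the Cartan decomposition in the forms we need. Apart from the basic
theory of reductive groups and of Galois cohomology, we use only the results
listed in \S\ref{subsec_setting}, all of which also underlie \cite{GP}.

\section{One cocycle for a group and a torsor}\label{sect_pair}

If a group $\Gamma$ acts on a group $A$, two cocycles $z,z'\in Z^1(\Gamma,A)$
are \emph{cohomologous in $A$}, written $z\sim z'$, if
$z'_\gamma=g^{-1}z_\gamma\,\gamma(g)$ for some $g\in A$ and all $\gamma$.

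\begin{setting}\label{setting_H}
Let $H=H^0\rtimes\Delta$, where $H^0$ is a split reductive $\ZZ$-group scheme
with split maximal torus $T$, and $\Delta$ is a finite constant group acting on
$H^0$ and preserving $T$. Put $N=N_H(T)$ and $W=N/T$. Then $W$ is the semidirect
product of the Weyl group of $H^0$ and $\Delta$, and $N(\ZZ)$ is an extension
of $W$ by the finite $2$-group $T(\ZZ)$.
\end{setting}

Let $G$ be a reductive $F$-group and $E$ a right $G$-torsor. Let $G_0$ be the
Chevalley $\ZZ$-form of $G$ and $W_0$ its Weyl group. A pinning of $G_0$, with
torus $T_0$, gives $\Aut(G_0)=G_{0,ad}\rtimes\Out(G_0)$
\cite[XXIV.1.3]{SGA3}. Following \cite[\S 2]{GP}, we use the group
$G_0\rtimes\Aut(G_0)$, which acts on the scheme $G_0$ by
$(e,a)\cdot g=e\,a(g)$.

The choice of an isomorphism $G_{F_s}\cong G_{0,F_s}$ and of a point of $E(F_s)$
identifies the $F$-variety $E$ with the twist of $G_0$ by a Galois cocycle with
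values in $G_0\rtimes\Aut(G_0)$. This cocycle induces a continuous homomorphism
$\Gal(F_s/F)\to\Out(G_0)$. Its image $\Delta$ is the Galois group of the
smallest extension of $F$ over which $G$ is an inner form. We obtain a class
\[
\xi\in H^1(F,H),\qquad H=(G_0\rtimes G_{0,ad})\rtimes\Delta .
\]

\begin{lemma}\label{lem_pair}
(1) The group $H$ is as in Setting \ref{setting_H}, with
$|W|=|W_0|^2\,|\Delta|$.

\smallskip\noindent
(2) Let $F'/F$ be a finite Galois extension and let
$z=(e,a)\in Z^1(\Gal(F'/F),H(F'))$ be any representative of $\xi$. Consider the
cocycle $z'=(1,a)$. Let $L$ be a field containing $F'$ and $\Gamma$ a finite
group of $F$-automorphisms of $L$. Then $E(L^\Gamma)\neq\emptyset$ if and only
if $z$ and $z'$, viewed as cocycles of $\Gamma$, are cohomologous in $H(L)$.
\end{lemma}

\begin{proof}
(1) The homomorphism $(g_1,g_2)\mapsto(g_1g_2^{-1},\mathrm{int}(g_2))$
identifies $G_0\rtimes G_{0,ad}$ with the quotient of $G_0\times G_0$ by the
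diagonally embedded center of $G_0$. This group is therefore split reductive
with Weyl group $W_0\times W_0$. Its maximal torus $T_0\times T_{0,ad}$ is
preserved by $\Delta$.

\smallskip\noindent
(2) The twist of $G_0$ by $z$ is isomorphic to $E$, so $E(L^\Gamma)$ is in
bijection with the set of $g\in G_0(L)$ such that $z_\gamma\cdot\gamma(g)=g$ for
all $\gamma\in\Gamma$. Given such a $g$, the element $h=(g,1)$ satisfies
$h^{-1}z_\gamma\,\gamma(h)=z'_\gamma$. Conversely, if $h\in H(L)$ satisfies this
equation, then $g=h\cdot 1$ belongs to the set, because $z'_\gamma\cdot1=1$.
\end{proof}

\section{Reduction to a finite subgroup}

The next statement is a variant over a field of \cite[Thm.~1.2]{CGR}; the group
$N(\ZZ)$ is used as in \cite[\S 3]{GP}. Over a field, it is enough to average.

\begin{proposition}\label{prop_finite}
In Setting \ref{setting_H}, assume that $|W|$ is prime to $p$. For each class in
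$H^1(F,H)$, there are a finite Galois extension $F'/F$ and a root of unity
$\zeta\in F'$ such that:

\smallskip
(i) the order of $\zeta$ and the degree $[F':F(\zeta)]$ are prime to $p$;

\smallskip
(ii) the class is represented by a cocycle of $\Gal(F'/F)$ with values in
$H(\ZZ[\zeta])$, where $\ZZ[\zeta]$ is the subring of $F'$ generated by $\zeta$.
\end{proposition}

\begin{proof}
There is a subgroup $\dot W\subset N(\ZZ)$ of order prime to $p$ which maps onto
$W$. If $p\neq2$, take $N(\ZZ)$ itself. If $p=2$, then $W$ contains no
reflection, so $H^0=T$ and we take $\Delta$. Let $c$ be the order of
$\dot W\cap T(\ZZ)$.

Let $z$ be a cocycle of $\Gal(F_s/F)$ in the given class. The twist of $H^0$ by
$z$ has a maximal $F$-torus \cite[XIV.1.1]{SGA3}, and this torus is conjugate to
$T$ under $H^0(F_s)$. So we may assume that $z$ has values in $N(F_s)$. It then
induces a homomorphism $\Gal(F_s/F)\to W$, whose image we denote by $Q$. On the
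kernel, $z$ has values in $T(F_s)$. By Hilbert 90 we may assume that it is
trivial there, so that $z_\gamma$ depends only on the image of $\gamma$ in $Q$.

Write $z_\gamma=t_\gamma w_\gamma$, with $t_\gamma\in T(F_s)$ and
$w_\gamma\in\dot W$ depending only on this image. For $t\in T(F_s)$ put
$\gamma*t=w_\gamma\,\gamma(t)\,w_\gamma^{-1}$. Since
$w_\gamma w_\sigma w_{\gamma\sigma}^{-1}$ lies in $\dot W\cap T(\ZZ)$, the
cocycle relation gives
\[
t_{\gamma\sigma}^{\,c}=t_\gamma^{\,c}\,(\gamma*t_\sigma^{\,c}).
\]
Put $m=c\,|Q|$, which is prime to $p$, and choose $r\in T(F_s)$ with
$r^m=\prod_{\sigma\in Q}t_\sigma^{\,c}$. Multiplying the above relations over
$\sigma\in Q$, we get $r^m=t_\gamma^m\,(\gamma*r)^m$. Hence the cocycle
\[
r^{-1}z_\gamma\,\gamma(r)=\bigl(r^{-1}t_\gamma\,(\gamma*r)\bigr)\,w_\gamma
\]
has values in the subgroup $S={}_mT(F_s)\cdot\dot W$ of $H(F_s)$, where ${}_mT$
is the $m$-torsion of $T$. We replace $z$ by this cocycle.

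The order of $S$ is prime to $p$, and $S\subset H(\ZZ[\zeta])$ for a primitive
$m$-th root of unity $\zeta$. Let $F'$ be the fixed field of the kernel of the
homomorphism
\[
\Gal(F_s/F)\to S\rtimes\Gal(F(\zeta)/F),\qquad
\gamma\mapsto(z_\gamma,\gamma|_{F(\zeta)}).
\]
Then $z$ factors through $\Gal(F'/F)$, and $\Gal(F'/F(\zeta))$ embeds in $S$.
\end{proof}

\section{Tame cocycles in dimension two}

In this section $H$ is any group as in Setting \ref{setting_H}.

\subsection{The Cartan decomposition}
The following decomposition is classical for discrete valuations
\cite{IM,BT1}; see \cite{HIL} for Bruhat-Tits theory in higher rank. We include
a direct proof, modeled on Gaussian elimination with complete pivoting.

\begin{lemma}\label{lem_cartan}
Let $V$ be a valuation ring, of any rank, with fraction field $L$. Then
$H(L)=H(V)\,T(L)\,H(V)$.
\end{lemma}

\begin{proof}
Since $\Delta\subset H(V)$, we may assume that $H=H^0$. Let $B^\pm=TU^\pm$ be
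opposite Borel subgroups, and let $\Omega\cong U^-\times T\times U^+$ be the big
cell, which is open in $H$ \cite[XXII.4.1.2]{SGA3}. Let $\delta(g)$ be the
determinant of the diagonal block of $\Ad(g)$ on the second summand of
$\Lie(H)=\Lie(B^-)\oplus\Lie(U^+)$. The function $\delta\in\ZZ[H]$ is invertible
on $B^\pm$ and satisfies
\[
\delta(b^-g\,b^+)=\delta(b^-)\,\delta(g)\,\delta(b^+)\qquad(b^\pm\in B^\pm).
\]
It vanishes at each $w\in N(\ZZ)\setminus T(\ZZ)$, since $w$ makes some positive
root negative. Over a field, $H$ is the union of the Bruhat cells $B^-wB^+$ for
$w\in N(\ZZ)$, and $B^-wB^+\subset w\Omega\cap\Omega w$. Thus $\Omega$ is the
locus where $\delta$ is invertible, and $H$ is covered by the left, and also by
the right, translates of $\Omega$ under the finite group $N(\ZZ)$.

Let $v$ be the valuation and let $g\in H(L)$. Multiplying $g$ on both sides by
elements of $N(\ZZ)$, we may assume that
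\begin{equation}\label{eq_pivot}
v(\delta(g))\leq v(\delta(wgw'))\qquad\text{for all } w,w'\in N(\ZZ).
\end{equation}
Then $\delta(g)\neq0$, so $g=u^-t\,u^+$ with $u^\pm\in U^\pm(L)$ and
$t\in T(L)$. Since $H/B^+$ is proper and $B^+$-torsors over the local ring $V$
are trivial, we can also write $g=hb$ with $h\in H(V)$ and $b\in B^+(L)$. By
\eqref{eq_pivot} we have $v(\delta(h))\leq v(\delta(wh))$ for all $w\in N(\ZZ)$.
The covering property, applied to the reduction of $h$, shows that one of the
$\delta(wh)$ is a unit. Hence $\delta(h)$ is a unit, that is, $h\in\Omega(V)$.
As $g$ and $h$ have the same component in $U^-$, we get $u^-\in U^-(V)$. The
symmetric argument, with $g\in B^-(L)H(V)$ and right translates, gives
$u^+\in U^+(V)$.
\end{proof}

\subsection{Lifting cocycles}

\begin{setting}\label{setting_R}
Let $R$ be a complete regular local ring of dimension two, with maximal ideal
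$\m=(x,y)$ and residue field $\kappa$. Let $\Gamma$ be a finite group of
automorphisms of $R$ such that:

\smallskip
(i) the ideals $xR$ and $yR$ are $\Gamma$-stable;

\smallskip
(ii) the order of $\ker(\Gamma\to\Aut(\kappa))$ is invertible in $\kappa$.
\end{setting}

Fix a closed embedding $H\subset\GL_{n,\ZZ}$ \cite[1.4.5]{BT2}. Choosing a basis
of weight vectors, we may assume that $T$ is diagonal. Let
$\lambda(s)=\diag(s^{\lambda_1},\dots,s^{\lambda_n})$ be a cocharacter of $T$.
Its centralizer $M_\lambda\subset H$ is defined by the equations $h_{ij}=0$ for
$\lambda_i\neq\lambda_j$, and it is smooth over $\ZZ$ \cite[XI.5.3]{SGA3}.
Consider the block triangular group
\begin{align*}
P_\lambda(\kappa)
&=\{h\in H(\kappa)\mid h_{ij}=0\text{ whenever }\lambda_i<\lambda_j\}\\
&=\{h\in H(\kappa)\mid \lambda(s)\,h\,\lambda(s)^{-1}\in H(\kappa[s])\}.
\end{align*}
Evaluation at $s=0$ is a $\Gamma$-equivariant retraction
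$P_\lambda(\kappa)\to M_\lambda(\kappa)$, which sends a matrix to its block
diagonal part. The next lemma is a standard d\'evissage.

\begin{lemma}\label{lem_lift}
Let $A\to\overline A$ be one of the following homomorphisms:

\smallskip
(1) the reduction $M(R)\to M(\kappa)$, for a smooth affine $\ZZ$-group $M$;

\smallskip
(2) the retraction $P_\lambda(\kappa)\to M_\lambda(\kappa)$.

\smallskip\noindent
Then each cocycle of $\Gamma$ in $\overline A$ lifts to a cocycle in $A$, and
two cocycles in $A$ whose images are cohomologous in $\overline A$ are
cohomologous in $A$.
\end{lemma}

\begin{proof}
In both cases there are $\Gamma$-stable normal subgroups
$A_1\supset A_2\supset\cdots$ of $A$, with $A/A_1=\overline A$ and
$A=\varprojlim A/A_i$, such that each $A_i/A_{i+1}$ is a $\kappa$-vector space
on which $A$ acts linearly and $\Gamma$ semilinearly. In case (1), take
$A_i=\ker(M(R)\to M(R/\m^i))$; by smoothness,
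$A_i/A_{i+1}=\Lie(M)\otimes\m^i/\m^{i+1}$. In case (2), define $A_i$ by the
condition $\lambda(s)h\lambda(s)^{-1}\equiv1\bmod s^i$, so that $A_i=1$ for
large $i$. The coefficient of $s^i$ embeds $A_i/A_{i+1}$ in the subspace of
weight $i$ of $\Lie(H)\otimes\kappa$. This embedding is onto, because $A_i$
contains the root subgroups of weight $i$.

By (ii) and the surjectivity of the trace of $\kappa/\kappa^\Gamma$, there is
$\theta\in\kappa$ with $\sum_{\gamma\in\Gamma}\gamma(\theta)=1$. The identity of
any semilinear representation of $\Gamma$ over $\kappa$ is then the norm of
multiplication by $\theta$, so the $H^1$ and $H^2$ of that representation
vanish. This applies to $A_i/A_{i+1}$ twisted by any cocycle in $A/A_i$. Hence
such a cocycle lifts to $A/A_{i+1}$, and two lifts are cohomologous through an
element of $A_i/A_{i+1}$ \cite[I.5.5, I.5.6]{Se}. In the limit, each cocycle in
$\overline A$ lifts to $A$, and two lifts are cohomologous. Since
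$A\to\overline A$ is onto, the lemma follows.
\end{proof}

\subsection{The local statement}
Let $L$ be the fraction field of $R$ and $\widehat L$ its completion for the
$y$-adic valuation. The action of $\Gamma$ extends to $\widehat L$ by
continuity. The following statement takes the place of \cite[Thm.~6.9]{G}.

\begin{proposition}\label{prop_local}
In Setting \ref{setting_R}, let $z,z'\in Z^1(\Gamma,H(R))$. If $z$ and $z'$ are
cohomologous in $H(\widehat L)$, then they are cohomologous in $H(R[1/xy])$.
\end{proposition}

\begin{proof}
The residue field of $\widehat L$ is the fraction field of the discrete
valuation ring $R/yR$. Let $V$ be the set of integral elements of $\widehat L$
whose residue lies in $R/yR$. This is a $\Gamma$-stable valuation ring of
$\widehat L$, which dominates $R$ and has residue field $\kappa$. Each element
of $\widehat L^\times$ is a unit of $V$ times a monomial $x^ay^b$. Such a
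monomial lies in the maximal ideal $\m_V$ exactly when $b>0$, or $b=0$ and
$a>0$. A bar will denote reduction modulo $\m_V$.

Suppose that $z'_\gamma=g^{-1}z_\gamma\,\gamma(g)$ with $g\in H(\widehat L)$. By
Lemma \ref{lem_cartan} we can write $g=h\,\tau\,h'$, where $h,h'\in H(V)$ and
\[
\tau=\mu(x)\,\nu(y)=\diag(\tau_1,\dots,\tau_n)\in T(R[1/xy]),
\qquad\tau_i=x^{\mu_i}y^{\nu_i},
\]
for some cocharacters $\mu,\nu$ of $T$. The cocycles
$u_\gamma=h^{-1}z_\gamma\,\gamma(h)$ and
$u'_\gamma=h'z'_\gamma\,\gamma(h')^{-1}$ have values in $H(V)$, and
$u'_\gamma=\tau^{-1}u_\gamma\,\gamma(\tau)$. By (i), the diagonal matrix
$c_\gamma=\tau^{-1}\gamma(\tau)$ lies in $T(R)$. In terms of entries, we have
\begin{equation}\label{eq_entries}
\tau_i\,(u'_\gamma)_{ij}=\tau_j\,(u_\gamma)_{ij}\,(c_\gamma)_{jj}.
\end{equation}

Put $\lambda=\mu+q\nu$, where the integer $q$ exceeds all the $|\mu_i-\mu_j|$.
Then $\tau_i/\tau_j\in\m_V$ if $\lambda_i>\lambda_j$, and $\tau_i=\tau_j$ if
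$\lambda_i=\lambda_j$. In particular $\tau$ commutes with $M_\lambda(R)$.
Moreover \eqref{eq_entries} gives
\[
\begin{cases}
(\overline u_\gamma)_{ij}=0&\text{if }\lambda_i>\lambda_j,\\
(\overline u'_\gamma)_{ij}=0&\text{if }\lambda_i<\lambda_j,\\
(\overline u'_\gamma)_{ij}=(\overline u_\gamma)_{ij}\,(\overline c_\gamma)_{jj}
&\text{if }\lambda_i=\lambda_j.
\end{cases}
\]
Thus $\overline u$ has values in $P_{-\lambda}(\kappa)$ and $\overline u'$ has
values in $P_\lambda(\kappa)$. If $f\in Z^1(\Gamma,M_\lambda(\kappa))$ is the
block diagonal part of $\overline u$, then that of $\overline u'$ is
$f\,\overline c$. By Lemma \ref{lem_lift}.(2), applied to $-\lambda$ and to
$\lambda$, each of $\overline u,\overline u'$ is cohomologous to its block
diagonal part. Therefore
\begin{equation}\label{eq_residual}
\overline z\sim\overline u\sim f\qquad\text{and}\qquad
\overline z'\sim\overline u'\sim f\,\overline c\qquad\text{in }H(\kappa).
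\end{equation}

By Lemma \ref{lem_lift}.(1) for $M_\lambda$, we can lift $f$ to a cocycle
$\widetilde f\in Z^1(\Gamma,M_\lambda(R))$. Since $\tau$ commutes with
$M_\lambda(R)$, we have
\[
\widetilde f_\gamma\,c_\gamma=\tau^{-1}\,\widetilde f_\gamma\,\gamma(\tau).
\]
So $\widetilde f c$ is a cocycle with values in $H(R)$, and it is cohomologous
to $\widetilde f$ in $H(R[1/xy])$. Finally, \eqref{eq_residual} and Lemma
\ref{lem_lift}.(1) for $H$ show that $z\sim\widetilde f$ and
$z'\sim\widetilde f c$ in $H(R)$.
\end{proof}

\begin{remarks}
(a) For a discrete valuation ring $V$, it is well known that
$H(V)\cap\tau H(V)\tau^{-1}$ reduces into a parabolic subgroup. The link between
the Cartan decomposition and pairs of generically isomorphic torsors is
developed in \cite{AHH}. The proof above applies this idea equivariantly and in
rank two.

\smallskip\noindent
(b) Gille's theorem covers all dimensions and more general group schemes, and it
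uses the valuation given by blowing up the closed point. We do not reprove it in
that generality.
\end{remarks}

\section{Application to patching}

\subsection{Setting}\label{subsec_setting}
We return to the semiglobal field $F$. We use two classical theorems.

\smallskip\noindent
(A) \emph{Resolution} (\cite{Lip}, \cite[Thm.~9.2.26]{Liu}). For each finite
separable extension $F'/F$, there are a regular model $\gX$ and a strict normal
crossing divisor $D$ containing the support of $Y$, such that the normalization
of $\gX$ in $F'$ is \'etale over $\gX\setminus D$.

\smallskip\noindent
(B) \emph{Abhyankar's lemma} \cite[XIII.5.2]{SGA1}. Let $A$ be a regular local
ring with regular system of parameters $\pi_1,\pi_2$. Consider a finite \'etale
cover of $A[1/\pi_1\pi_2]$ which is tamely ramified along $\pi_1$ and $\pi_2$.
Then, for some integer $d$ invertible in $A$, its pullback extends to a finite
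\'etale cover of $A[\pi_1^{1/d},\pi_2^{1/d}]$.

\smallskip
We also use two facts from patching. The first gives the easy inclusion in
Theorem~\ref{thm_main}.(1), and the second is needed only for
Theorem~\ref{thm_main}.(2).

\smallskip\noindent
(C) We have $\Sha_{patch}(F,G)\subseteq\Sha_{div}(F,G)$
\cite[Prop.~8.2]{HHK2}.

\smallskip\noindent
(D) If $G$ is a retract rational $F$-variety, then $\Sha_{patch}(F,G)=1$. For
rational groups this is \cite[Thm.~9.1]{HHK2}. For retract rational groups it is
\cite[Thm.~2.2.4]{K}, which is stated for a finite system of patches; a torsor
which is trivial over all the fields $F_P$ is trivial on such a system by
\cite[Prop.~5.8]{HHK2}.

\subsection{The main theorem}

\begin{theorem}[Gille-Parimala \cite{GP}]\label{thm_main}
Let $G$ be a reductive $F$-group with Chevalley form $G_0$. Suppose that the
Weyl group $W_0$ of $G_0$ has order prime to $p$, and that $G$ is an inner form
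of $G_0$ over some Galois extension of $F$ of degree prime to $p$.

\smallskip
(1) The sets $\Sha_{patch}(F,G)$ and $\Sha_{div}(F,G)$ are equal.

\smallskip
(2) If moreover the $F$-variety $G$ is retract rational, then
$\Sha_{div}(F,G)=1$.
\end{theorem}

\begin{proof}
(1) Let $E$ be a $G$-torsor whose class lies in $\Sha_{div}(F,G)$. By (C), it
suffices to find a model $\gX$ such that $E(F_P)\neq\emptyset$ for all $P\in Y$.

Let $H$ and $\xi\in H^1(F,H)$ be as in \S\ref{sect_pair}. By hypothesis,
$|W|=|W_0|^2|\Delta|$ is prime to $p$. Proposition \ref{prop_finite} provides
$F'$, $\zeta$ and a representative $z=(e,a)$ of $\xi$ with values in
$H(\ZZ[\zeta])$. The cocycle $z'=(1,a)$ also has values in $H(\ZZ[\zeta])$.
Choose $\gX$ and $D$ for the extension $F'/F$ as in (A). If $\eta$ is a generic
point of $Y$, then $F_\eta$ is a divisorial completion of $F$, so
$E(F_\eta)\neq\emptyset$.

Let $P\in Y$ be a closed point, and let $\eta$ be the generic point of a
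component of $Y$ through $P$. Choose a regular system of parameters
$\pi_1,\pi_2$ of $\gX$ at $P$ such that, near $P$, this component is defined by
$\pi_2$ and $D$ is contained in the divisor of $\pi_1\pi_2$. Put
$A=\widehat R_P$. A compositum $F'F_P$ is unramified over $A[1/\pi_1\pi_2]$. It
is tamely ramified along $\pi_1$ and $\pi_2$, because $F_P(\zeta)$ is unramified
over $A$ and $F'F_P/F_P(\zeta)$ is Galois of degree prime to $p$.

Let $d$ be given by (B), and put $x=\pi_1^{1/d}$, $y=\pi_2^{1/d}$. The complete
local rings $A$ and $A[x,y]$ have the same residue field, so each finite \'etale
cover of $A[x,y]$ comes from $A$. Hence there is a connected finite \'etale
Galois extension $A'/A$, containing a primitive $d$-th root of unity, such that
$F'$ embeds over $F$ in the fraction field $L$ of
\[
R=A'[x,y].
\]
The ring $R$ is complete regular local with parameters $x,y$. The extension
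$L/F_P$ is Galois. Its group $\Gamma$ preserves $R$ and multiplies $x$ and $y$
by roots of unity, and the subgroup acting trivially on the residue field has
order $d^2$. We are thus in Setting \ref{setting_R}. As $R$ is normal, it
contains $\zeta$, so $z$ and $z'$ define elements of $Z^1(\Gamma,H(R))$.

The $y$-adic valuation of $L$ restricts on $F$ to $d$ times the valuation
defined by $\eta$. The closure of $F$ in $\widehat L$ is therefore $F_\eta$, and
it is fixed pointwise by $\Gamma$. It follows that
$E(\widehat L^{\,\Gamma})\neq\emptyset$, so that $z\sim z'$ in $H(\widehat L)$
by Lemma \ref{lem_pair}.(2). Proposition \ref{prop_local} shows that $z\sim z'$
in $H(L)$. Since $L^\Gamma=F_P$, a second application of Lemma
\ref{lem_pair}.(2) gives $E(F_P)\neq\emptyset$.

\smallskip\noindent
(2) Combine (1) with (D).
\end{proof}

\begin{remarks}
(a) The construction of $\gX$ does not use the local triviality of $E$. So, for
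$G$ as in the theorem and any $G$-torsor $E$, there is a regular model such that
$[E]\in\Sha_{div}(F,G)$ as soon as $E$ is trivial at the finitely many
valuations given by the components of its closed fiber. See \cite{BGG} for a
result in the same spirit on the isotropy of quadratic forms.

\smallskip\noindent
(b) The hypotheses on $p$ are used only to apply Proposition \ref{prop_finite}.
For an arbitrary reductive $F$-group $G$, the proof shows that a class
$[E]\in\Sha_{div}(F,G)$ lies in $\Sha_{patch}(F,G)$ whenever $\xi$ satisfies the
conclusion of that proposition.
\end{remarks}

\begin{thebibliography}{HHK2}

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth,
\emph{Cartan-Iwahori-Matsumoto decompositions for reductive groups},
arXiv:1903.00128.

\bibitem[BGG]{BGG} K. J. Becher, D. Grimm, P. Gupta,
\emph{A local-local principle for quadratic forms over semiglobal fields},
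arXiv:2611.21870.

\bibitem[BT1]{BT1} F. Bruhat, J. Tits,
\emph{Groupes r\'eductifs sur un corps local I},
Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BT2]{BT2} F. Bruhat, J. Tits,
\emph{Groupes r\'eductifs sur un corps local II},
Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[CGR]{CGR} V. Chernousov, P. Gille, Z. Reichstein,
\emph{Reduction of structure for torsors over semilocal rings},
Manuscripta Math. \textbf{126} (2008), 465--480.

\bibitem[CTPS]{CTPS} J.-L. Colliot-Th\'el\`ene, R. Parimala, V. Suresh,
\emph{Patching and local-global principles for homogeneous spaces over function
fields of $p$-adic curves},
Comment. Math. Helv. \textbf{87} (2012), 1011--1033.

\bibitem[G]{G} P. Gille, \emph{Loop torsors and Abhyankar's lemma},
arXiv:2406.16435 (numbering as cited in \cite{GP}).

\bibitem[GP]{GP} P. Gille, R. Parimala,
\emph{Local-global principle for over semiglobal fields}, arXiv:2406.17355.

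\bibitem[GPi]{GPi} P. Gille, A. Pianzola,
\emph{Torsors, reductive group schemes and extended affine Lie algebras},
Mem. Amer. Math. Soc. \textbf{226} (2013), no.~1063.

\bibitem[HHK1]{HHK1} D. Harbater, J. Hartmann, D. Krashen,
\emph{Applications of patching to quadratic forms and central simple algebras},
Invent. Math. \textbf{178} (2009), 231--263.

\bibitem[HHK2]{HHK2} D. Harbater, J. Hartmann, D. Krashen,
\emph{Local-global principles for torsors over arithmetic curves},
Amer. J. Math. \textbf{137} (2015), 1559--1612.

\bibitem[HIL]{HIL} A. H\'ebert, D. Izquierdo, B. Loisel,
\emph{$\Lambda$-buildings associated to quasi-split groups over
$\Lambda$-valued fields}, arXiv preprint (2020).

\bibitem[IM]{IM} N. Iwahori, H. Matsumoto,
\emph{On some Bruhat decomposition and the structure of the Hecke rings of
$p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[K]{K} D. Krashen,
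\emph{Field patching, factorization, and local-global principles},
in: Quadratic forms, linear algebraic groups, and cohomology,
Dev. Math. \textbf{18}, Springer, 2010, 57--82.

\bibitem[Lip]{Lip} J. Lipman,
\emph{Desingularization of two-dimensional schemes},
Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem[Liu]{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves},
Oxford University Press, 2002.

\bibitem[M]{M} S. C. Mishra,
\emph{Local-global principles for norm one tori over semi-global fields},
arXiv:1904.00966.

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SGA1]{SGA1} A. Grothendieck,
\emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck,
\emph{Sch\'emas en groupes},
Lecture Notes in Math. \textbf{151--153}, Springer, 1970.

\end{thebibliography}

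\end{document}
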